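\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defin}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Superlinear Lower Bound for List Coloring the Cartesian Product of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how large the list chromatic number of a Cartesian product can be in terms of the list chromatic numbers of its factors. In 2006, Borowiecki, Jendrol, Kr\'al, and Mi\v{s}kuf conjectured that $\chi_\ell(G \square H) \leq A(\chi_\ell(G)+\chi_\ell(H))$ for an absolute constant $A$. We show that this conjecture fails by a polynomial factor: for every large $k$ there are $k$-choosable graphs $G$ and $H$, with $H$ complete multipartite, such that $\chi_\ell(G \square H) \geq k^{10/9-o(1)}$. The conjecture fails even when $H$ is complete bipartite, and in that case we find the correct order: the maximum of $\chi_\ell(G \square K_{a,b})$ over all $k$-choosable $G$ and $K_{a,b}$ is $\Theta(k \ln k/\ln\ln k)$. The proofs combine a random construction with Fourier analysis on the discrete cube and Brouwer's fixed point theorem.
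\end{abstract}

\section{Introduction}\label{intro}

All graphs in this paper are finite and simple, and terms that we do not define can be found in West~\cite{W01}. For a positive integer $k$, let $[k]=\{1,\dots,k\}$. The complete $s$-partite graph with $m$ vertices in each partite set is $K_{m*s}$. We write $\ln$ for the natural logarithm and $\one[\mathcal{E}]$ for the indicator of an event $\mathcal{E}$. All constants implied by asymptotic notation are absolute.

\subsection{List Coloring Cartesian Products}

List coloring goes back to Vizing~\cite{V76} and to Erd\H{o}s, Rubin, and Taylor~\cite{ET79}. A \emph{list assignment} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)$ of colors. A \emph{proper $L$-coloring} picks a color from each list so that adjacent vertices get distinct colors. The graph $G$ is \emph{$k$-choosable} if it has a proper $L$-coloring whenever all lists have size at least $k$. The least such $k$ is the \emph{list chromatic number} $\chi_\ell(G)$.

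The \emph{Cartesian product} $G \square H$ has vertex set $V(G)\times V(H)$, and two of its vertices are adjacent when they are equal in one coordinate and adjacent in the other. Its chromatic number is $\max\{\chi(G),\chi(H)\}$. For list coloring, the basic general bound is due to Borowiecki, Jendrol, Kr\'al, and Mi\v{s}kuf. It involves the \emph{coloring number} $\col(G)$, the least $d$ such that every nonempty subgraph of $G$ has a vertex of degree less than $d$.

\begin{thm}[\cite{BJ06}] \label{thm: Borow}
All graphs $G$ and $H$ satisfy $\chi_\ell(G \square H) \leq \chi_\ell(G)+\col(H)-1$.
\end{thm}

Products with a complete bipartite factor show that Theorem~\ref{thm: Borow} is sharp. Indeed, $\chi_\ell(G \square K_{a,b})=\chi_\ell(G)+a$ once $b$ is large enough~\cite{BJ06}, so a product of two $k$-choosable graphs can have list chromatic number $2k-1$. Kaul and Mudrock~\cite{KM18,KM19} studied how large $b$ must be. Kaul, Marciaga, and Mudrock~\cite{KMM25} then proved that for $G=K_n$ the threshold is exactly $((n+a-1)!/(a-1)!)^a$.

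\subsection{Motivating Question}

Alon~\cite{A00} proved that $\col(H)\leq 2^{O(\chi_\ell(H))}$. Hence, by Theorem~\ref{thm: Borow}, the product of two $k$-choosable graphs is $2^{O(k)}$-choosable. The question behind this paper is whether the true behavior is linear, as it is in the examples above. This was conjectured in 2006; see also~\cite[Section 1.4]{KM18}.

\begin{conj}[\cite{BJ06}] \label{conj: linear}
There is a constant $A$ such that $\chi_\ell(G \square H) \leq A(\chi_\ell(G)+\chi_\ell(H))$ for all graphs $G$ and $H$.
\end{conj}

We disprove Conjecture~\ref{conj: linear}. After collecting standard tools in Subsection~\ref{tools}, we construct the factor $G$ and bound its list chromatic number in Subsection~\ref{graph}. In Subsection~\ref{technical} we construct list assignments for $G$ and analyze their colorings. In Subsection~\ref{main} we complete the proofs of the following two theorems.

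\begin{thm} \label{thm: poly}
There is an $\varepsilon>0$ such that for every sufficiently large $k$ there are a $k$-choosable graph $G$ and a $k$-choosable complete multipartite graph $H$ with
\[\chi_\ell(G \square H) \geq \frac{\varepsilon k^{10/9}}{\ln^2 k}.\]
\end{thm}

\begin{thm} \label{thm: bip}
The maximum of $\chi_\ell(G \square K_{a,b})$, over all $G$, $a$, and $b$ such that $G$ and $K_{a,b}$ are $k$-choosable, is $\Theta(k\ln k/\ln\ln k)$ as $k\to\infty$.
\end{thm}

Let $Q$ be the disjoint union of $K_k$ and the two graphs in Theorem~\ref{thm: poly}. Then $\chi_\ell(Q)=\chi(Q)=k$, while $\chi_\ell(Q \square Q)\geq k^{10/9-o(1)}$. So Conjecture~\ref{conj: linear} also fails for the product of a chromatic-choosable graph with itself. We do not know whether the exponent $10/9$ is best possible.

The earlier work closest to ours in method is the recent disproof by Yu and Yu~\cite{YY26} of the Alon--Krivelevich conjecture on list coloring bipartite graphs. They use Brouwer's theorem to choose a product measure adapted to a hypothetical coloring, and then apply concentration of measure in the Johnson metric. We use the same combination in Subsection~\ref{sec: Brouwer}, with a fixed point of a different kind: ours is an array of Fourier coefficients. Describing an independent set in a Kneser-type graph by a few significant coordinates is an idea familiar from the analysis of long codes~\cite{H01} and of intersecting families~\cite{DF09}. Our upper bound on $\chi_\ell(G)$ follows a two-round scheme like the one Alon and Krivelevich~\cite{AK98} used for random bipartite graphs. It relies on a variant of Erd\H{o}s's observation~\cite{E62} that small subgraphs of random graphs are sparse.

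\section{Proofs of Theorems~\ref{thm: poly} and~\ref{thm: bip}}

Both lower bounds come from the following statement about a single graph.

\begin{pro} \label{pro: key}
There are constants $c_0$ and $r_0$ with the following property. Let $\lambda$, $s$, and $r$ be positive integers with $r\geq r_0$ and
\begin{equation} \label{eq: range}
\lambda^2\ln^2 r \leq s \leq r,
\end{equation}
and let $M=\lambda r^2s^2$ and $N=2\lambda M$. Then there are a graph $G$ and list assignments $L_1,\dots,L_m$ for $G$, whose lists are subsets of $[N]$ of size at least $N/2$, such that the following statements hold.
\begin{enumerate}[i)]
\item Both $\chi_\ell(G)$ and $r\ln(2sm)$ are at most $c_0M\ln r$.
\item If $f_{j,h}$ is a proper $L_h$-coloring of $G$ for each $j\in[s]$ and $h\in[m]$, then some vertex $v$ satisfies
\[\sum_{j=1}^s |\{f_{j,h}(v) : h\in[m]\}| > N.\]
\end{enumerate}
\end{pro}

Statement~(ii) shows that $G \square K_{m*s}$ is not $(\lambda M)$-choosable, because over any vertex of $G$ the $s$ partite sets must use disjoint sets of colors.

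Our strategy is as follows. Each vertex of $G$ has $r$ labels, each from $[r]$. The graph can be colored from its lists in two rounds. The first round colors almost every vertex, and the second uses whichever labels suit the vertices that remain. For each $\alpha\in[r]$ we design lists that force a coloring to rely on the $\alpha$th label. Since the $r$ labels are independent, colorings that rely on different labels cannot share enough of their colors at a typical vertex.

We now fix notation for the proof of Proposition~\ref{pro: key}. We always assume that $r$ is sufficiently large, and $o(1)$ refers to $r\to\infty$, uniformly in $\lambda$ and $s$. Let
\[q=\lambda r, \qquad t=rs^2, \qquad u=4096\lambda t.\]
Thus $M=qt$ and $N=2\lambda^2rt$. By~(\ref{eq: range}) we have $N\leq r^5$, and clearly $u+t\leq N/2$.

\subsection{Important Tools} \label{tools}

The \emph{fractional chromatic number} $\chi_f(G)$ is the least $\kappa$ such that some random independent set of $G$ contains each vertex with probability at least $1/\kappa$. By linear programming duality, $\chi_f(G)\leq\kappa$ if and only if for every nonnegative weighting of $V(G)$, some independent set has at least $1/\kappa$ of the total weight. The next lemma is standard; compare~\cite{A92}.

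\begin{lem} \label{lem: partial}
If $\chi_f(G)\leq\kappa$ and all lists have size at least $k$, then all but at most $|V(G)|e^{-k/\kappa}$ vertices of $G$ can be properly colored from their lists.
\end{lem}
\begin{proof}
For each color, independently sample an independent set as in the definition of $\chi_f$. Give a vertex any color in its list whose set contains it. Each vertex stays uncolored with probability at most $e^{-k/\kappa}$.
\end{proof}

We use the Chernoff bounds in the following form. A binomial random variable with mean $\nu$ is at most $\nu/2$ with probability at most $e^{-\nu/8}$, and it is at least $2\nu$ with probability at most $e^{-\nu/3}$. We also need two inequalities for functions of independent variables.

\begin{lem}[\cite{M89,F75}] \label{lem: tails}
Let $Y$ be a real function of independent random variables $\xi_1,\dots,\xi_l$, each taking finitely many values. Suppose that changing $\xi_i$ changes $Y$ by at most $d_i$, and let $\delta>0$.
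\begin{enumerate}[i)]
\item We have $\Pr[Y\geq \E Y+\delta]\leq\exp(-2\delta^2/\sum_i d_i^2)$.
\item Suppose that for each $i$ we have $d_i\leq D$, and $\xi_i$ takes some fixed value with probability at least $1-p_i$. Then
\[\Pr[|Y-\E Y|\geq\delta]\leq 2\exp\left(-\frac{\delta^2}{2\sum_i p_id_i^2+2D\delta/3}\right).\]
\end{enumerate}
\end{lem}

Statement~(i) is McDiarmid's inequality. Statement~(ii) is Freedman's inequality applied to the Doob martingale of $Y$, whose $i$th increment has absolute value at most $d_i$ and conditional variance at most $p_id_i^2$.

Finally, for a finite set $J$, each function $\phi\colon\{-1,1\}^J\to[0,1]$ has a unique Fourier expansion $\phi(y)=\sum_{U\subseteq J}\widehat\phi(U)y_U$, where $y_U=\prod_{j\in U}y_j$. For uniformly random $y$ we have $\widehat\phi(U)=\E[\phi(y)y_U]$, and Parseval's identity gives $\sum_U\widehat\phi(U)^2=\E[\phi(y)^2]\leq 1$.

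\subsection{The Graph $G$} \label{graph}

Let $\Omega$ be a set of size $M$ that is disjoint from $[r]$, and let
\[\cS=\{S\subseteq\Omega : t/8\leq|S|\leq t\}.\]
Let $\cX$ be the set of $u$-element subsets of $[N^{12}]$, with the Johnson metric $d(x,x')=|x-x'|$. Our vertex set is
\[V=\cS\times[r]^r\times\big[N^{2t}|\cX|\big].\]
For $v\in V$, we write $S(v)$ for its first coordinate and $(a_1(v),\dots,a_r(v))$ for its second. Let $n=|V|$. Since $|\cS|\leq N^t$ and $r^r\leq N^t$,
\begin{equation} \label{eq: size}
n\leq N^{4t}|\cX| \qquad\text{and}\qquad \ln n=O(\lambda t\ln r).
\end{equation}
In particular, $n\leq 2^N$.

\begin{defin}
Given maps $x_1,\dots,x_r\colon V\to\cX$, let $G$ be the graph on $V$ in which $v$ and $v'$ are adjacent if and only if $S(v)\cap S(v')=\emptyset$ and there is an $\alpha\in[r]$ with
\[a_\alpha(v)\neq a_\alpha(v') \qquad\text{and}\qquad d(x_\alpha(v),x_\alpha(v'))\leq t.\]
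We call such an $\alpha$ a \emph{witness} for the edge $vv'$.
\end{defin}

We say that $v$ and $v'$ are \emph{$\alpha$-close} if $d(x_\alpha(v),x_\alpha(v'))\leq 2t$. For $\alpha,i\in[r]$, $S\in\cS$, and $x\in\cX$, define the \emph{cell}
\[V_\alpha(S,i,x)=\{v\in V : S(v)=S,\ a_\alpha(v)=i,\ x_\alpha(v)=x\}.\]
Let $z=r^{r-1}N^{2t}$, so that exactly $z|\cX|$ vertices satisfy $S(v)=S$ and $a_\alpha(v)=i$. Call a nonempty set $W\subseteq V$ \emph{small} if $|W|\leq nN^{-100t}$.

\begin{lem} \label{lem: maps}
The maps $x_1,\dots,x_r$ can be chosen so that the following statements hold.
\begin{enumerate}[i)]
\item Every cell has at least $z/2$ vertices.
\item Suppose $W$ is small and $T_1,\dots,T_r$ are forests on $W$ such that, for each $\alpha$, every edge of $T_\alpha$ has $\alpha$-close endpoints. Then $\sum_\alpha|E(T_\alpha)|<3|W|/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose all the values $x_\alpha(v)$ independently and uniformly. There are at most $n$ cells, and the size of each is binomial with mean $z$. So (i) fails with probability at most $2^Ne^{-z/8}=o(1)$.

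All balls of radius $2t$ in $\cX$ have the same size, which is at most $\binom{u}{2t}\binom{N^{12}}{2t}\leq N^{26t}$. By~(\ref{eq: size}), each ball occupies a fraction $\pi\leq N^{30t}/n$ of $\cX$. Consider fixed forests $T_1,\dots,T_r$ with $g$ edges in total. By exposing each tree outward from a root, we see that they satisfy the closeness condition with probability exactly $\pi^g$. If (ii) fails for a set of size $w$, then after deleting edges we may take $g=\lceil 3w/2\rceil$. Since $rw\pi\leq N^{31t}w/n\leq 1$, this happens with probability at most
\[\binom{n}{w}\binom{r\binom{w}{2}}{g}\pi^g \leq \left(\frac{en}{w}\right)^w(rw\pi)^g \leq \left(eN^{47t}\sqrt{\frac{w}{n}}\right)^w \leq (eN^{-3t})^w.\]
The sum of these bounds over $w\geq 1$ is $o(1)$.
\end{proof}

From now on, $G$ is the graph given by maps as in Lemma~\ref{lem: maps}.

\begin{lem} \label{lem: frac}
We have $\chi_f(G)\leq 8q$, and $\chi_f(G[W])\leq 8r$ for every small set $W$.
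\end{lem}
\begin{proof}
For uniformly random $\omega\in\Omega$, the independent set $\{v : \omega\in S(v)\}$ contains each vertex with probability at least $t/(8M)=1/(8q)$.

Now give a small set $W$ nonnegative weights, and order it by nonincreasing weight. For $v\in W$, let $P(v)$ be the set of all $\alpha$ such that $v$ is $\alpha$-close to an earlier vertex. For each $\alpha$, form a forest $T_\alpha$ by joining each $v$ with $\alpha\in P(v)$ to one such earlier vertex. By Lemma~\ref{lem: maps}(ii), the average of $|P(v)|$ over any nonempty initial segment is less than $3/2$. Hence $W'=\{v\in W : |P(v)|\leq 1\}$ contains at least a quarter of each initial segment. It therefore has at least a quarter of the total weight.

Partition $W'$ into $r$ classes by putting $v$ in class $a_\alpha(v)$ if $P(v)=\{\alpha\}$, and in class $1$ if $P(v)=\emptyset$. Suppose that $v\in W'$ has earlier neighbors in $G[W']$. Then $P(v)=\{\alpha\}$ for some $\alpha$, and $\alpha$ is a witness for every edge from $v$ to these neighbors. By the triangle inequality, the neighbors are pairwise $\alpha$-close. So each such neighbor $v'$, except possibly the first, has $P(v')=\{\alpha\}$ and lies in class $a_\alpha(v')\neq a_\alpha(v)$.

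Thus each vertex has at most one earlier neighbor in its own class, and each class induces a forest. It follows that $\chi(G[W'])\leq 2r$, so some independent set has at least $1/(8r)$ of the weight of $W$.
\end{proof}

\begin{lem} \label{lem: choosable}
We have $\chi_\ell(G)=O(M\ln r)$.
\end{lem}
\begin{proof}
Let $k=\lceil 3200qt\ln N+33r\ln n\rceil$, which is $O(M\ln r)$ by~(\ref{eq: size}), and consider lists of size $k$. Split the colors into two sets at random. Since $2ne^{-k/16}<1$, for some split every list has at least $k/4$ colors in each set.

By Lemmas~\ref{lem: partial} and~\ref{lem: frac}, the first set of colors can be used to color all vertices outside a set $W$ with $|W|\leq ne^{-k/(32q)}\leq nN^{-100t}$. By the same lemmas, the second set can be used to color all of $G[W]$, because $ne^{-k/(32r)}<1$.
\end{proof}

\subsection{Technical Lemmas} \label{technical}

We next construct the list assignments. A \emph{seed} is a pair $(\psi,R)$, where $\psi$ is a map from $[N]\times[N^4]$ to $[N^{12}]$ and $R$ gives each $v\in V$ a $t$-element set $R(v)\subseteq[N]$. A seed with $\psi$ injective, together with an index $\alpha\in[r]$, defines the list assignment
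\begin{equation} \label{eq: lists}
L(v)=[N]-R(v)-\{c\in[N] : \psi(c,l)\in x_\alpha(v)\text{ for some } l\in[N^4]\}.
\end{equation}
Each of these lists has size at least $N-t-u\geq N/2$.

Throughout, $\sigma=(\sigma_1,\dots,\sigma_N)$ denotes a uniformly random element of $[N^4]^N$. For a $u$-element set $B\subseteq[N]$, let
\[\psi(B,\sigma)=\{\psi(c,\sigma_c) : c\in B\}.\]
When $\psi$ is injective this is a point of $\cX$, and the list~(\ref{eq: lists}) of any vertex $v$ with $x_\alpha(v)=\psi(B,\sigma)$ avoids $B$.

Suppose that $\alpha\in[r]$ and that $C$ gives each vertex $v$ a set $C(v)\subseteq[N]$. For a color $c\in[N]$, let $\theta_c(S,i,x)$ be the proportion of vertices $v\in V_\alpha(S,i,x)$ with $c\in C(v)$. Let $\overline\theta_c(S,i)$ be the same proportion among all vertices with $S(v)=S$ and $a_\alpha(v)=i$.

\begin{defin} \label{def: good}
A seed $(\psi,R)$ is \emph{good for $(\alpha,C)$} if $\psi$ is injective and the following statements hold for all $S\in\cS$ and $i\in[r]$.
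\begin{enumerate}[i)]
\item If $x\in\cX$ and $f$ is a function on $U=V_\alpha(S,i,x)$ with $f(v)\in C(v)-R(v)$ for each $v\in U$, then $\sum_{c\in f(U)}\theta_c(S,i,x)\geq t/2$.
\item For each $c\in[N]$ and each $u$-element set $B\subseteq[N]$,
\[\E_\sigma\,\theta_c(S,i,\psi(B,\sigma))\leq 2\overline\theta_c(S,i)+1/N.\]
\end{enumerate}
\end{defin}

\begin{lem} \label{lem: seeds}
There is a set of at most $2Nn$ seeds, each with $\psi$ injective, that contains a good seed for every pair $(\alpha,C)$.
\end{lem}
\begin{proof}
There are $r2^{Nn}<2^{2Nn}$ pairs $(\alpha,C)$. So it suffices to show that a uniformly random seed is good for a fixed pair with probability at least $1/2$. We may then take $2Nn$ independent seeds and discard those in which $\psi$ is not injective. The probability that $\psi$ is not injective is at most $N^{10}/N^{12}=o(1)$.

For Statement~(i) of Definition~\ref{def: good}, consider a cell $U$ and a set $F\subseteq[N]$ such that at least half of the vertices $v\in U$ satisfy $|C(v)\cap F|\leq t$. There are at least $N^{2t}/4$ of these vertices, and each independently has $C(v)\cap F\subseteq R(v)$ with probability at least $N^{-t}$. There are at most $4^N$ pairs $(U,F)$. So, except with probability $4^N\exp(-N^t/4)=o(1)$, for every such pair some $v\in U$ has $C(v)\cap F\subseteq R(v)$.

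If $f$ is as in (i) and $F=f(U)$, then no $v\in U$ has this property. Hence more than half of the vertices of $U$ satisfy $|C(v)\cap f(U)|>t$. The sum in (i) is the average of $|C(v)\cap f(U)|$ over $U$, so it is at least $t/2$.

For Statement~(ii), set $\theta_c(S,i,x)=0$ when $|x|<u$. Fix $c$, $S$, $i$, and $B$, and view $Y=\E_\sigma\,\theta_c(S,i,\psi(B,\sigma))$ as a function of the random map $\psi$. For fixed $\sigma$, the set $\psi(B,\sigma)$ is uniform on $\cX$ given that it has size $u$. So Lemma~\ref{lem: maps}(i) yields
\[\E Y\leq\frac{1}{|\cX|}\sum_{x\in\cX}\theta_c(S,i,x)\leq 2\overline\theta_c(S,i).\]
The variable $Y$ depends on $uN^4$ values of $\psi$, and each affects it by at most $N^{-4}$. By Lemma~\ref{lem: tails}(i),
\[\Pr[Y\geq\E Y+1/N]\leq\exp(-2N^2/u)\leq e^{-4N}.\]
There are at most $N\cdot 2^M\cdot r\cdot 2^N\leq e^{2N}$ choices of $(c,S,i,B)$, so (ii) also fails with probability $o(1)$.
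\end{proof}

Let $L_1,\dots,L_m$ be the list assignments~(\ref{eq: lists}) given by all the seeds in Lemma~\ref{lem: seeds} and all $\alpha\in[r]$. Since $m\leq 2rNn$, Proposition~\ref{pro: key}(i) follows from~(\ref{eq: size}) and Lemma~\ref{lem: choosable}.

To prove Proposition~\ref{pro: key}(ii), we suppose from now on that the colorings $f_{j,h}$ form a counterexample. Writing $C_j(v)=\{f_{j,h}(v) : h\in[m]\}$, this means that
\begin{equation} \label{eq: few}
\sum_{j=1}^s|C_j(v)|\leq N \qquad\text{for every } v\in V.
\end{equation}

For each $\rho=(j,\alpha)\in[s]\times[r]$, choose from our set a seed $(\psi_\rho,R_\rho)$ that is good for $(\alpha,C_j)$. Write $\theta_{\rho,c}$ and $\overline\theta_{\rho,c}$ for the proportions associated with $(\alpha,C_j)$. Let $L_h$ be the list assignment given by this seed and $\alpha$, and let $F_\rho(S,i,x)$ be the set of colors that $f_{j,h}$ uses on $V_\alpha(S,i,x)$. The three statements below follow from Definition~\ref{def: good}(i), from~(\ref{eq: lists}), and from the properness of $f_{j,h}$, respectively.

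\begin{obs} \label{obs: F}
For all $\rho$, $S$, $i$, and $x$, the following statements hold.
\begin{enumerate}[i)]
\item We have $\sum_{c\in F_\rho(S,i,x)}\theta_{\rho,c}(S,i,x)\geq t/2$.
\item If $x=\psi_\rho(B,\sigma)$, then $F_\rho(S,i,x)\cap B=\emptyset$.
\item If $S\cap S'=\emptyset$, $i\neq i'$, and $d(x,x')\leq t$, then $F_\rho(S,i,x)\cap F_\rho(S',i',x')=\emptyset$.
\end{enumerate}
\end{obs}

\subsubsection{Applying Brouwer's Theorem} \label{sec: Brouwer}

A color $c$ might be used mainly on vertices $v$ for which $S(v)$ contains a particular element $\omega$. We want to sample a cell so that such a color is missing from the lists whenever $\omega\in S$. The difficulty is that the relevant elements $\omega$ depend on the distribution from which we sample. We therefore define a family of distributions and look for a fixed point.

Let $\mathcal{B}$ be the set of real arrays $\beta=(\beta_{\rho,c,\omega})$, indexed by $\rho\in[s]\times[r]$, $c\in[N]$, and $\omega\in\Omega$, such that $\sum_\omega\beta_{\rho,c,\omega}^2\leq 1$ for all $\rho$ and $c$. This set is nonempty, compact, and convex. Let $D=4096\lambda rs$. Given $\beta\in\mathcal{B}$, perform the following experiment, making all random choices independently.
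\begin{enumerate}[1.]
\item For each $\omega\in\Omega$, choose $\tau_\omega$ uniformly from the interval $[1/32,1/16]$. For each $\rho$, let
\[B_{\rho,\omega}=\{c\in[N] : |\beta_{\rho,c,\omega}|\geq\tau_\omega\}.\]
Call $\omega$ \emph{light} if $\sum_\rho|B_{\rho,\omega}|\leq D$.
\item Mark each $\omega\in\Omega$ with probability $1/q$. Let $Z$ be the set of marked light elements, and let $B_\rho=\bigcup_{\omega\in Z}B_{\rho,\omega}$.
\item Write down the elements of $B_\rho$ in increasing order, followed by the rest of $[N]$ in increasing order. Let $B_\rho^*$ consist of the first $u$ terms.
\item Choose $\sigma$, and let $X_\rho=\psi_\rho(B_\rho^*,\sigma)$.
\end{enumerate}
Note that the set $Z$ is the same for all $\rho$. Let $\mu_\rho^\beta$ be the distribution of $X_\rho$ on $\cX$.

Let $b_{\rho,\omega}$ be the number of colors $c$ with $|\beta_{\rho,c,\omega}|\geq 1/32$. Then $|B_{\rho,\omega}|\leq b_{\rho,\omega}$, and the definition of $\mathcal{B}$ gives
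\begin{equation} \label{eq: load}
\sum_{\omega\in\Omega}b_{\rho,\omega}\leq 1024N.
\end{equation}
Consequently, in every outcome at most $1024Nrs/D=M/2$ elements of $\Omega$ are not light.

\begin{lem} \label{lem: conc}
For every $\beta\in\mathcal{B}$ and every $\rho$, the following statements hold.
\begin{enumerate}[i)]
\item We have $\Pr[B_\rho\not\subseteq B_\rho^*]\leq 1/N$.
\item If $A,A'\subseteq\cX$ both have $\mu_\rho^\beta$-measure greater than $1/N$, then $d(x,x')\leq t$ for some $x\in A$ and $x'\in A'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_\omega=B_{\rho,\omega}$ if $\omega\in Z$, and let $\xi_\omega=\emptyset$ otherwise. The variables $\xi_\omega$ and $\sigma_c$ are independent, and they determine $B_\rho$ and $X_\rho$. Each $\xi_\omega$ is empty with probability at least $1-1/q$, and its possible values are nested sets of size at most $d_\omega=\min\{D,b_{\rho,\omega}\}$.

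Adding an element to $B_\rho$, or deleting one, moves a single term of the sequence in Step~3. So it replaces at most one element of $B_\rho^*$. Thus changing $\xi_\omega$ changes $|B_\rho|$ by at most $d_\omega$ and moves $X_\rho$ a distance at most $d_\omega$. Changing $\sigma_c$ moves $X_\rho$ a distance at most $1$.

By~(\ref{eq: range}), we have $\lambda D=O(t/\ln^2 r)$ and $N=O(t^2/\ln^2 r)$. So~(\ref{eq: load}) gives
\[N+\frac1q\sum_\omega d_\omega^2\leq N+\frac{1024ND}{q}=N+2048\lambda tD=O\left(\frac{t^2}{\ln^2 r}\right).\]
Let $Y$ be either $|B_\rho|$ or the distance from $X_\rho$ to $A$. Apply Lemma~\ref{lem: tails}(ii), with $p_i=1/q$ for the variables $\xi_\omega$ and $p_i=1$ for the variables $\sigma_c$. For an absolute constant $\eta>0$ we obtain
\[\Pr[|Y-\E Y|\geq t/2]\leq 2e^{-\eta\ln^2 r}\leq 1/N.\]
Since $\E|B_\rho|\leq 1024N/q=u/2$, we have $|B_\rho|\leq u$ with probability at least $1-1/N$, which proves (i). For (ii), each of $A$ and $A'$ must contain a point whose distance to $A$ is within $t/2$ of the mean distance. Hence some point of $A'$ is at distance less than $t$ from $A$.
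\end{proof}

For $y\in\{-1,1\}^{\Omega\cup[r]}$, let $A_{\rho,c}(y)$ be the set of all $x\in\cX$ such that $c\in F_\rho(S,i,x)$ for some $S\in\cS$ and $i\in[r]$ with $y$ equal to $1$ on $S\cup\{i\}$. Define
\[\phi_{\rho,c}^\beta(y)=\min\left\{1,\ \max\left\{0,\ N\mu_\rho^\beta(A_{\rho,c}(y))-1\right\}\right\}.\]
This equals $0$ when the measure of $A_{\rho,c}(y)$ is at most $1/N$, and it equals $1$ when the measure is at least $2/N$.

By Observation~\ref{obs: F}(iii), every point of $A_{\rho,c}(y)$ is at distance more than $t$ from every point of $A_{\rho,c}(-y)$. So Lemma~\ref{lem: conc}(ii) shows that $\phi_{\rho,c}^\beta$ vanishes at $y$ or at $-y$. Therefore
\begin{equation} \label{eq: half}
\widehat{\phi_{\rho,c}^\beta}(\emptyset)\leq\frac12.
\end{equation}

\begin{lem} \label{lem: fixed}
There is a $\beta\in\mathcal{B}$ such that $\beta_{\rho,c,\omega}=\widehat{\phi_{\rho,c}^\beta}(\{\omega\})$ for all $\rho$, $c$, and $\omega$.
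\end{lem}
\begin{proof}
By Parseval's identity, the right side defines a map from $\mathcal{B}$ to $\mathcal{B}$. Run the experiments for two arrays $\beta$ and $\beta'$ with the same random choices. The outcomes agree unless some $\tau_\omega$ lies between $|\beta_{\rho,c,\omega}|$ and $|\beta'_{\rho,c,\omega}|$ for some $\rho$ and $c$. This has probability at most $32\|\beta-\beta'\|_1$. So each $\mu_\rho^\beta$ depends continuously on $\beta$, and our map is continuous. By Brouwer's theorem, a continuous map from a nonempty compact convex subset of a Euclidean space to itself has a fixed point.
\end{proof}

Fix $\beta$ as in Lemma~\ref{lem: fixed}, and drop it from the notation. Let
\[I_{\rho,c}=\{i\in[r] : |\widehat{\phi_{\rho,c}}(\{i\})|\geq 1/16\}.\]
Parseval's identity gives $|I_{\rho,c}|\leq 256$. We add one more step to the experiment, with random choices independent of the earlier ones.
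\begin{enumerate}
\item[5.] Choose $i\in[r]$ uniformly, and then choose $y\in\{-1,1\}^{\Omega\cup[r]}$ uniformly subject to $y_i=1$. Let $S=\{\omega\in Z : y_\omega=1\}$.
\end{enumerate}
The set $S$ is independent of $i$. Given the numbers $\tau_\omega$, its size is binomial with mean between $t/4$ and $t/2$. Hence
\begin{equation} \label{eq: inS}
\Pr[S\in\cS]=1-o(1).
\end{equation}

Let $\mathcal{E}_{\rho,c}$ be the event that $S\in\cS$ and $c\in F_\rho(S,i,X_\rho)$. The next lemma says that on our random cell, each color is essentially confined to a bounded number of values of the label $i$.

\begin{lem} \label{lem: decode}
For all $\rho$ and $c$, we have $\Pr[\mathcal{E}_{\rho,c}\text{ and } i\notin I_{\rho,c}]=O(1/(qr))$.
\end{lem}
\begin{proof}
We omit the subscripts $\rho$ and $c$. Let $\Psi$ be the conditional expectation of $\phi(y)$ given the outcome of Steps~1--4, the index $i$, and the restriction of $y$ to $Z$. These data determine whether $\mathcal{E}$ occurs, and
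\[\Psi=\sum_{U\subseteq Z\cup\{i\}}\widehat\phi(U)y_U.\]
If $\mathcal{E}$ occurs, then $X\in A(y)$. Since $X$ and $y$ are independent,
\begin{equation} \label{eq: low}
\frac14\Pr[\mathcal{E}\text{ and }\Psi\leq 3/4]\leq\E\big[\one[\mathcal{E}](1-\phi(y))\big]\leq\Pr[X\in A(y)\text{ and }\phi(y)<1]\leq\frac2N.
\end{equation}

Now define
\[\Lambda=\sum_{\omega\in Z,\ |\beta_\omega|<1/16}\beta_\omega y_\omega \qquad\text{and}\qquad \Gamma=\sum_{U\subseteq Z\cup\{i\},\ |U|\geq 2}\widehat\phi(U)y_U.\]
Suppose that $\mathcal{E}$ occurs, $i\notin I$, and $B\subseteq B^*$. Observation~\ref{obs: F}(ii) gives $c\notin B$, so $|\beta_\omega|<1/16$ for every $\omega\in Z$. By~(\ref{eq: half}) and Lemma~\ref{lem: fixed},
\[\Psi\leq\frac12+\frac1{16}+\Lambda+\Gamma.\]
If in addition $\Psi>3/4$, then $\Lambda\geq 1/8$ or $\Gamma\geq 1/16$. We bound the probabilities of these two events.

The events $\omega\in Z$ are independent, and each has probability at most $1/q$. The power series of $\cosh$ shows that $\cosh(\gamma\ln q)-1\leq\gamma^2q$ when $|\gamma|\leq 1$. Thus
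\[\E\,q^{16\Lambda}\leq\prod_{\omega:\,|\beta_\omega|<1/16}\left(1+\frac{\cosh(16\beta_\omega\ln q)-1}{q}\right)\leq\prod_\omega(1+256\beta_\omega^2)\leq e^{256}.\]
Markov's inequality gives $\Pr[\Lambda\geq 1/8]\leq e^{256}/q^2$.

Conditioning a uniformly random $y$ on $y_i=1$ at most doubles the expectation of a nonnegative function. So Parseval's identity, applied for fixed $Z$ and $i$, gives
\[\E\,\Gamma^2\leq 2\sum_{|U|\geq 2}\widehat\phi(U)^2\Pr[U\subseteq Z\cup\{i\}]\leq\frac{2}{qr}.\]
For the last inequality, note that a fixed pair of elements lies in $Z\cup\{i\}$ with probability at most $1/q^2$, $1/(qr)$, or $0$, according as it has zero, one, or two elements in $[r]$, and that $q\geq r$. Hence $\Pr[\Gamma\geq 1/16]\leq 512/(qr)$.

Together with~(\ref{eq: low}) and Lemma~\ref{lem: conc}(i), these estimates bound the desired probability by $9/N+e^{256}/q^2+512/(qr)$, which is $O(1/(qr))$.
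\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thm: poly} and~\ref{thm: bip}} \label{main}

We first derive a contradiction from~(\ref{eq: few}).

\begin{proof}[Proof of Proposition~\ref{pro: key}]
Only Statement~(ii) remains. Fix $\rho=(j,\alpha)$, and interpret $\theta_{\rho,c}$ and $\overline\theta_{\rho,c}$ as $0$ when $S\notin\cS$. By~(\ref{eq: inS}), Observation~\ref{obs: F}(i), and Lemma~\ref{lem: decode},
\begin{align*}
\left(\frac12-o(1)\right)t&\leq\sum_{c=1}^N\E\big[\one[\mathcal{E}_{\rho,c}]\,\theta_{\rho,c}(S,i,X_\rho)\big]\\
&\leq O\left(\frac{N}{qr}\right)+\sum_{c=1}^N\E\big[\one[i\in I_{\rho,c}]\,\theta_{\rho,c}(S,i,X_\rho)\big]\\
&\leq o(t)+1+2\sum_{c=1}^N\E\big[\one[i\in I_{\rho,c}]\,\overline\theta_{\rho,c}(S,i)\big].
\end{align*}
The last step uses $N/(qr)=2\lambda t/r=o(t)$. It also uses Definition~\ref{def: good}(ii), which applies because $\sigma$ is independent of $(S,i,B_\rho^*)$.

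Choose a random vertex $v$ as follows. Its first coordinate has the distribution of $S$ conditioned on $S\in\cS$, and its other coordinates are chosen independently and uniformly. This distribution does not depend on $\rho$. Since $i$ is uniform and independent of $S$, the inequality above yields
\begin{equation} \label{eq: each}
\sum_{c=1}^N\Pr[c\in C_j(v)\text{ and } a_\alpha(v)\in I_{(j,\alpha),c}]\geq\frac t5 \qquad\text{for all } j\in[s] \text{ and } \alpha\in[r].
\end{equation}

Let $Y_{j,c}$ be the number of $\alpha\in[r]$ with $a_\alpha(v)\in I_{(j,\alpha),c}$. These $r$ events are independent, and each has probability at most $256/r$. So, with $g=\lceil\ln r\rceil$,
\[\Pr[Y_{j,c}\geq\ln r]\leq\binom rg\left(\frac{256}{r}\right)^g\leq\frac{256^g}{g!}\leq\frac1{r^2}.\]
We now sum~(\ref{eq: each}) over $j$ and $\alpha$. Using~(\ref{eq: few}) and $Y_{j,c}\leq r$, we obtain
\[\frac{rst}{5}\leq\E\sum_{j=1}^s\sum_{c\in C_j(v)}Y_{j,c}\leq N\ln r+sN\cdot r\cdot\frac1{r^2}\leq 2N\ln r=4\lambda^2rt\ln r.\]
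By~(\ref{eq: range}), the right side is at most $4rst/\ln r$. This is a contradiction for large $r$.
\end{proof}

We can now deduce the two main theorems, which we restate for convenience.

\begin{customthm}{\ref{thm: poly}}
There is an $\varepsilon>0$ such that for every sufficiently large $k$ there are a $k$-choosable graph $G$ and a $k$-choosable complete multipartite graph $H$ with $\chi_\ell(G \square H)\geq\varepsilon k^{10/9}/\ln^2 k$.
\end{customthm}
\begin{proof}
For a large integer $\lambda$, let $r=s=\lceil 9\lambda^2\ln^2\lambda\rceil$. Then $\ln r\leq 3\ln\lambda$, so~(\ref{eq: range}) holds. Also, $M=\lambda r^4=\Theta(\lambda^9\ln^8\lambda)$. Given $k$, take the largest $\lambda$ with $c_0M\ln r\leq k$. Then $k=\Theta((\lambda\ln\lambda)^9)$, and
\[N=\Theta(\lambda^{10}\ln^8\lambda)=\Theta(k^{10/9}/\ln^2 k).\]

Take $G$ and $L_1,\dots,L_m$ from Proposition~\ref{pro: key}, so that $G$ is $k$-choosable. Let $H=K_{m*s}$, with partite sets $\{j\}\times[m]$ for $j\in[s]$. Since $\chi_f(H)\leq s$ and $k\geq s\ln(2sm)$, Lemma~\ref{lem: partial} shows that $H$ is $k$-choosable.

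Give the vertex $(v,(j,h))$ of $G \square H$ the list $L_h(v)$. A proper coloring from these lists would restrict to proper $L_h$-colorings $f_{j,h}$ of the copies of $G$. For each $v$, the $s$ sets $\{f_{j,h}(v) : h\in[m]\}$ would be pairwise disjoint subsets of $[N]$, contrary to Proposition~\ref{pro: key}(ii). Therefore $\chi_\ell(G \square H)>N/2$.
\end{proof}

\begin{customthm}{\ref{thm: bip}}
The maximum of $\chi_\ell(G \square K_{a,b})$, over all $G$, $a$, and $b$ such that $G$ and $K_{a,b}$ are $k$-choosable, is $\Theta(k\ln k/\ln\ln k)$ as $k\to\infty$.
\end{customthm}
\begin{proof}
In this proof, $X$ and $Y$ denote the partite sets of $K_{a,b}$, with $|X|=a$ and $|Y|=b$.

We begin with the lower bound. For a large integer $r$, let $\lambda=\lceil\ln r\rceil^2$ and $s=\lambda^3$. Then~(\ref{eq: range}) holds, and $M=\lambda^7r^2$. Given $k$, take the largest $r$ with $c_0M\ln r\leq k$. Then
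\[r=k^{1/2-o(1)},\qquad\ln(2s)=(6+o(1))\ln\ln k,\qquad N=\Theta(k\ln k).\]
Take the $k$-choosable graph $G$ and $L_1,\dots,L_m$ from Proposition~\ref{pro: key}, and let
\[K=\left\lfloor\frac{k\ln k}{20\ln\ln k}\right\rfloor,\qquad a=sm,\qquad b=sN(2s)^K.\]
Note that $K\leq N/2$ and $b=k^{(0.3+o(1))k}$.

To see that $K_{a,b}$ is $k$-choosable, independently reserve each color for $X$ with probability $1/r$, and for $Y$ otherwise. Since $k\geq r\ln(2a)$, the expected number of vertices whose list has no color reserved for their side is at most $ae^{-k/r}+br^{-k}\leq 1/2+o(1)<1$.

Choose $K$-element subsets $T_1,\dots,T_b$ of $[s]\times[N]$ independently and uniformly. A fixed subset of $[s]\times[N]$ with more than $N$ elements contains $T_l$ with probability at least $((N-K)/(sN))^K\geq(2s)^{-K}$. So it contains none of $T_1,\dots,T_b$ with probability at most $e^{-sN}<2^{-sN}$. We may therefore fix these sets so that every subset of size greater than $N$ contains one of them.

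Let $X=[s]\times[m]$ and $Y=\{y_1,\dots,y_b\}$. Give $(v,(j,h))$ the list $\{j\}\times L_h(v)$, and give $(v,y_l)$ the list $T_l$. Every list has size at least $K$. Suppose there is a proper coloring from these lists. By Proposition~\ref{pro: key}(ii), it uses more than $N$ colors on $\{v\}\times X$ for some $v$. These colors include all of some $T_l$, which leaves no color for $(v,y_l)$. Hence $\chi_\ell(G \square K_{a,b})>K$.

For the upper bound, suppose that $G$ and $K_{a,b}$ are $k$-choosable and $a\leq b$. If $a<k$, then Theorem~\ref{thm: Borow} gives $\chi_\ell(G \square K_{a,b})<2k$, so assume that $a\geq k$. Neither $K_{k,k^k}$ nor the complete bipartite graph with $\binom{2k-1}{k}$ vertices on each side is $k$-choosable~\cite{ET79}. Thus $b<k^k$ and $a<4^k$.

Consider lists of size $K'=\lceil 3k\ln k/\ln\ln k\rceil$ on the product, and let $p=16k/K'$. For each $v\in V(G)$, form a set $T_v$ by including each color independently with probability $p$. A vertex of $\{v\}\times X$ has fewer than $k$ of its colors in $T_v$ with probability at most $e^{-2k}$. If a vertex of $\{v\}\times Y$ has fewer than $k$ of its colors outside $T_v$, then it has at least $K'/2$ of them in $T_v$. This has probability at most
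\[2^{K'}p^{K'/2}=k^{-(3/2-o(1))k}.\]
Since $4^ke^{-2k}+k^k\cdot k^{-(3/2-o(1))k}<1$, for each $v$ we can fix a set $T_v$ for which none of these events occurs.

Restrict the lists on $\{v\}\times X$ to $T_v$, and restrict the lists on $\{v\}\times Y$ to its complement. Every list retains at least $k$ colors, so each copy of $G$ can be properly colored. The endpoints of an edge between two copies of $G$ now have disjoint lists, so the resulting coloring of the product is proper. Hence $\chi_\ell(G \square K_{a,b})\leq K'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A92} N. Alon, Choice numbers of graphs: a probabilistic approach, \emph{Combin. Probab. Comput.} 1 (1992), 107--114.

\bibitem{A00} N. Alon, Degrees and choice numbers, \emph{Random Structures Algorithms} 16 (2000), 364--368.

\bibitem{AK98} N. Alon and M. Krivelevich, The choice number of random bipartite graphs, \emph{Ann. Comb.} 2 (1998), 291--297.

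\bibitem{BJ06} M. Borowiecki, S. Jendrol, D. Kr\'al, and J. Mi\v{s}kuf, List coloring of Cartesian products of graphs, \emph{Discrete Math.} 306 (2006), 1955--1958.

\bibitem{DF09} I. Dinur and E. Friedgut, Intersecting families are essentially contained in juntas, \emph{Combin. Probab. Comput.} 18 (2009), 107--122.

\bibitem{E62} P. Erd\H{o}s, On circuits and subgraphs of chromatic graphs, \emph{Mathematika} 9 (1962), 170--175.

\bibitem{ET79} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1979), 125--157.

\bibitem{F75} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{H01} J. H{\aa}stad, Some optimal inapproximability results, \emph{J. ACM} 48 (2001), 798--859.

\bibitem{KMM25} H. Kaul, L. Marciaga, and J. A. Mudrock, List coloring the Cartesian product of a complete graph and complete bipartite graph, arXiv:2509.16733, 2025.

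\bibitem{KM18} H. Kaul and J. A. Mudrock, Criticality, the list color function, and list coloring the Cartesian product of graphs, arXiv:1805.02147, 2018.

\bibitem{KM19} H. Kaul and J. A. Mudrock, List coloring a Cartesian product with a complete bipartite factor, arXiv:1811.02420, 2018.

\bibitem{M89} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{V76} V. G. Vizing, Coloring the vertices of a graph in prescribed colors, \emph{Diskret. Analiz} 29 (1976), 3--10.

\bibitem{W01} D. B. West, \emph{Introduction to Graph Theory}, second edition, Prentice Hall, 2001.

\bibitem{YY26} J. Yu and G. Yu, A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs, arXiv:2610.42094, 2026.

\end{thebibliography}

\end{document}
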